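\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Velocity bounds for miscible displacement]{Pointwise velocity bounds for miscible displacement with dispersion and arbitrary mobility ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Peaceman model for miscible displacement is analyzed in two and three space dimensions, with a dispersion tensor growing like a power $|u|^\kappa$, $\kappa\ge1$, of the Darcy velocity. This includes the Bear--Scheidegger and Taylor tensors. If the longitudinal dispersivity exceeds the transverse one and the viscosity is log-convex, a power of the viscosity is shown to satisfy a scalar Fokker--Planck inequality. No restriction on the mobility ratio is needed. As a consequence, the stationary and implicit Euler problems have strong solutions with bounded velocity, and the transient problem has global weak solutions for every $\kappa\ge1$ whose time-averaged velocity is bounded pointwise in space, uniformly for large times. These solutions are strong as long as the time derivative of the viscosity is bounded from below. Unconditional regularity for the transient problem is not obtained.
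\end{abstract}

\maketitle

\section{Introduction}

When a solvent is injected into a porous medium saturated with another fluid, the two fluids mix and the viscosity of the mixture varies from point to point. This process is used in oil recovery and governs the spreading of pollutants in aquifers. The mixing is mainly caused by hydrodynamic dispersion, which increases with the flow speed and is much stronger along the streamlines than across them.

Dispersion is also the main obstacle to a regularity theory. A discontinuous viscosity may generate an unbounded velocity, and an unbounded velocity destroys the uniform parabolicity that would make the viscosity continuous. It is therefore a basic open question whether the velocity is bounded when the viscosities of the two fluids differ strongly. We show that it is bounded for strong stationary and time-discrete solutions, which we construct for arbitrary mobility ratios. For the transient problem we fall short of a full answer: we prove that the velocity is bounded after averaging in time.

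\subsection{Model equations}

The concentration $c(x,t)\in[0,1]$, the pressure $p(x,t)$, and the Darcy velocity $u(x,t)$ solve the scaled equations \cite{Pea66}
\begin{align}
  & \pa_t c-\diver(D(u)\na c)+u\cdot\na c = q^+(\widehat c-c),
  \quad c(0)=c_I, \label{1.c} \\
  & \diver u = q:=q^+-q^-, \quad u=-\frac{\na p}{\mu(c)},
  \quad \int_\Omega p\,dx=0 \label{1.p}
\end{align}
in a homogeneous medium $\Omega$. Here, $q^+$ and $q^-$ are the injection and production rates, $\widehat c$ is the injected concentration, and $\mu(c)$ is the viscosity. The diffusion--dispersion tensor is given by $D(0)=d_mI$ and
\begin{align}\label{1.D}
  D(u) = d_mI+|u|^\kappa\bigg(d_tI+(d_l-d_t)\frac{u\otimes u}{|u|^2}\bigg),
\end{align}
with the molecular diffusivity $d_m$ and the longitudinal and transverse dispersivities $d_l$ and $d_t$. The choice $\kappa=1$ gives the Bear--Scheidegger tensor, while $\kappa=2$, $d_t=0$ corresponds to Taylor dispersion in a Hele-Shaw cell \cite{PCMM99}. The usual viscosity laws are
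\begin{align}\label{1.mu}
  \mu(c)=\mu(0)\big(1+(M^{1/4}-1)c\big)^{-4}
  \quad\mbox{and}\quad \mu(c)=\mu(0)M^{-c},
\end{align}
where $M=\mu(0)/\mu(1)$ is the mobility ratio. The first one is due to Koval \cite{Kov63}.

\subsection{State of the art}

For $\kappa=1$ and $d_t>0$, global weak solutions were constructed by Feng \cite{Fen95} and by Chen and Ewing \cite{ChEw99}. Vanishing molecular diffusion and measure-valued wells are treated in \cite{AmZi04,DrTa14,DrTa18}, and the stationary problem is studied in \cite{Mik91}. Strong solutions are unique \cite{Fen95}. Error analyses of finite-element schemes, such as \cite{CLLS19,LiSu15}, assume that the exact solution is regular.

Little is known about this regularity when $M$ is large. Meyers' estimate gives $u\in L^\infty(0,T;L^{2+\eps}(\Omega))$ with some small $\eps>0$ depending on $M$. The works \cite{AmZi04,DrTa18} use the dissipation to estimate $\na u$ in $L^2(0,T;L^r_{\rm loc}(\Omega))$ for some $r<2$. Xu \cite{Xu19} obtained global strong solutions to a two-dimensional gravity-driven model with constant viscosity. The result closest to ours is his partial regularity theorem \cite{Xu22}: $\na p$ is integrable to any power near each point at which the local averages of $|\na p|^2$ are {\em assumed} to stay bounded.

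We are not aware of an unconditional bound for $u$ that is pointwise in space and holds for all mobility ratios in three dimensions, even for the stationary problem. Nor do we know of an existence result for large $\kappa$, where the above estimates do not even show that $D(u)$ is integrable.

\subsection{Key ideas}

The pressure equation can be written as $\Delta p=\na\log\mu(c)\cdot\na p-\mu(c)q$. It contains only the derivative of $c$ {\em along} the flow. Consequently, Bochner's formula for $\Delta|\na p|^\kappa$ contains a single term with second derivatives of $c$, namely
\begin{align*}
  \diver\big(|\na p|^\kappa(\nu\cdot\na\log\mu(c))\nu\big),
  \quad \nu=\frac{\na p}{|\na p|}.
\end{align*}
This term has no sign. Our observation is that it has the same form as the anisotropic part of the dispersion operator, so it can be eliminated by means of \eqref{1.c}. The remaining isotropic part is removed by weighting with a power of $\mu(c)$. This leads to the functions
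\begin{align}\label{1.G}
  G=\mu(c)^\sigma, \quad \Lambda=(d_m+d_l|u|^\kappa)G,
  \quad\mbox{where }\sigma=\frac{\kappa d_l}{d_l-d_t}.
\end{align}
If $\log\mu$ is convex, the quadratic terms left over have a sign, and we arrive at
\begin{align}\label{1.FP}
  \pa_tG-\Delta\Lambda+\diver(Gu)+\gamma\mathcal{D}\le C_0\Lambda
\end{align}
with constants $\gamma,C_0>0$ and the dissipation
\begin{align*}
  \mathcal{D}=|\na z|^2+D(u)\na\log\mu(c)\cdot\na\log\mu(c),
  \quad z=\big(|\na p|^{\kappa/2}-1\big)_+.
\end{align*}

The anisotropy has disappeared from \eqref{1.FP}, and the velocity now stands under the Laplacian. Since $G$ is bounded from above and below, $\Lambda$ is comparable to $1+|u|^\kappa$. Thus, up to lower-order terms, $\Lambda$ is subharmonic in the stationary case, and $\int\Lambda\,dt$ is subharmonic in the transient case.

The individual tools are classical. Maximum principles for combinations of a solution and its gradient are known as $P$-function methods \cite{Spe81}. We split the Hessian along the level sets of $p$, as is done for harmonic maps in \cite{Ste22}. Integrating an inequality of the form $\pa_tG\le\Delta(aG)$ in time is a standard device for reaction--diffusion systems \cite{Pie10}. The cancellation that produces \eqref{1.FP} appears to be new.

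\subsection{Main results}

We impose the following assumptions:
\begin{itemize}
\item[(A1)] Domain: $\Omega=\prod_{i=1}^d\R/(L_i\Z)$ is a torus, $d\in\{2,3\}$, and $r_0:=\min\{1,L_1,\ldots,L_d\}/4$.
\item[(A2)] Dispersion: $d_m>0$, $d_l>d_t\ge0$, and $\kappa\ge1$.
\item[(A3)] Viscosity: $\mu\in C^2([0,1])$ is positive and $\log\mu$ is convex.
\item[(A4)] Data: $q^\pm\in W^{1,\infty}(\Omega)$ are nonnegative with $\int_\Omega q^+dx=\int_\Omega q^-dx>0$, and $\widehat c,c_I:\Omega\to[0,1]$ are measurable.
\end{itemize}

Rectangular reservoirs with no-flow boundary conditions are covered by even reflection, since our constructions can be carried out in the class of even functions. The condition $d_l>d_t$ is the physically observed one. Both laws in \eqref{1.mu} satisfy Assumption (A3) for every $M>0$. Throughout, $C>0$ denotes constants that depend only on the quantities in (A1)--(A4), and not on $c_I$ or on time.

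Let $0<T\le\infty$. A {\em weak solution} on $(0,T)$ is a pair $(c,p)$ such that $0\le c\le1$, $p(t)\in H^1(\Omega)$ solves \eqref{1.p} for a.e.\ $t$, the functions $|u|^\kappa$ and $D(u)\na c\cdot\na c$ are integrable over $\Omega$ times any bounded time interval, and \eqref{1.c} holds in the sense of distributions. It is {\em strong} if $\na c$ is bounded on compact subintervals of $(0,T)$. Borrowing the terminology of \cite{CKN82}, we call it {\em suitable} if $z\in L^2_{\rm loc}(0,T;H^1(\Omega))$ and \eqref{1.FP} holds in the sense of distributions, with the constants $\gamma$, $C_0$ of Proposition \ref{prop.FP}.

\begin{theorem}[Global existence]\label{thm.ex}
Let Assumptions (A1)--(A4) hold. Then there exists a suitable weak solution to \eqref{1.c}--\eqref{1.p} on $(0,\infty)$. Moreover, every strong solution is suitable.
\end{theorem}

The theorem holds for every $\kappa\ge1$, because the term $\mathcal{D}$ in \eqref{1.FP} supplies the missing integrability of $D(u)$. For the next result, we set $\Gamma_r(x)=1/|x|$ if $d=3$ and $\Gamma_r(x)=\log(2r/|x|)$ if $d=2$.

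\begin{theorem}[Pointwise bounds]\label{thm.bd}
Let Assumptions (A1)--(A4) hold, let $(c,p)$ be a suitable weak solution on $(0,T)$, and let $J\subset(0,T)$ be a bounded interval. Then, for all $x_0\in\Omega$ and $0<r\le r_0$,
\begin{align}\label{1.loc}
  \esssup_{B_r(x_0)}\int_J|u|^\kappa dt
  &+\int_J\int_{B_r(x_0)}\Gamma_r(x-x_0)\mathcal{D}\,dxdt \\
  &\le Cr^{-d}\int_J\int_{B_{2r}(x_0)}(1+|u|^\kappa)dxdt+Cr^2, \nonumber
\end{align}
and
\begin{align}\label{1.glob}
  \esssup_{x\in\Omega}\int_J|u(x,t)|^\kappa dt\le C(1+|J|).
\end{align}
If $\kappa\le2$ and $|J|\le1$, the right-hand side of \eqref{1.glob} can be replaced by $C|J|^\beta$ for some $\beta>2/(2+\kappa)$ that is independent of $J$.
\end{theorem}

By \eqref{1.glob}, the averages of $|u|^\kappa$ over time intervals of length at least one are bounded in $L^\infty(\Omega)$, uniformly in time. If the wells, the convection, and the molecular diffusion are neglected, the equations are invariant under
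\begin{align*}
  (c,u)(x,t)\mapsto(c,Au)(\lambda x,\lambda^2A^\kappa t),\quad A,\lambda>0.
\end{align*}
The leading terms of \eqref{1.loc} respect both scalings.

Next, let $0<\tau\le\infty$, let $c_*:\Omega\to[0,1]$ be measurable, and consider
\begin{align}\label{1.step}
  \frac{c-c_*}{\tau}-\diver(D(u)\na c)+u\cdot\na c=q^+(\widehat c-c)
  \quad\mbox{in }\Omega,
\end{align}
coupled to \eqref{1.p}. This is one step of the implicit Euler scheme if $\tau<\infty$ and the stationary problem if $\tau=\infty$.

\begin{theorem}[Stationary and time-discrete problems]\label{thm.stat}
Let Assumptions (A1)--(A4) hold. Then \eqref{1.p}, \eqref{1.step} has a solution with $0\le c\le1$, $c\in W^{2,r}(\Omega)$, and $p\in W^{3,r}(\Omega)$ for all $r<\infty$. Every solution with $c\in W^{1,\infty}(\Omega;[0,1])$ satisfies
\begin{align}\label{1.stat}
  \|u\|_{L^\infty(\Omega)}^\kappa\le C(1+\tau^{-1}).
\end{align}
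\end{theorem}

There is no smallness condition on the mobility ratio, the wells, or the time step. The case $d_t=0$ is included, although the ratio of the eigenvalues of $D(u)$ is then unbounded as $|u|\to\infty$.

Our last result shows that a singularity of the transient problem requires the viscosity to {\em decrease} arbitrarily fast.

\begin{theorem}[One-sided regularity criterion]\label{thm.crit}
Let Assumptions (A1)--(A4) hold and let $(c,p)$ be a suitable weak solution on $(0,T)$. Assume that $\pa_t\mu(c)\ge-g$ in the sense of distributions, where $0\le g\in L^\infty(0,T;L^r(\Omega))$ and $r>d/2$. Then $(c,p)$ is a strong solution, and
\begin{align*}
  \|u\|_{L^\infty(\Omega\times(0,T))}^\kappa
  \le C(r)\big(1+\|g\|_{L^\infty(0,T;L^r(\Omega))}\big).
\end{align*}
\end{theorem}

After three auxiliary lemmas in Section \ref{sec.aux}, we derive inequality \eqref{1.FP} in Section \ref{sec.FP}. Theorem \ref{thm.stat} is shown in Section \ref{sec.stat} and is used in Section \ref{sec.ex} to prove Theorem \ref{thm.ex}. Section \ref{sec.bd} contains the proofs of Theorems \ref{thm.bd} and \ref{thm.crit}.

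\section{Auxiliary results}\label{sec.aux}

We need the local maximum principle for subsolutions that are merely integrable.

\begin{lemma}[Local maximum principle]\label{lem.mp}
Let $0\le V\in L^1(B_2)$ satisfy $-\Delta V\le\diver Z+KV+g$ in the sense of distributions in $B_2\subset\R^d$, where $|Z|\le KV$ and $g\in L^r(B_2)$, $r>d/2$. Then
\begin{align*}
  \|V\|_{L^\infty(B_{3/2})}\le C(K,r)\big(\|V\|_{L^1(B_2)}+\|g\|_{L^r(B_2)}\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $\Phi$ be the fundamental solution of $-\Delta$, let $3/2\le\rho'<\rho\le2$, and set
\begin{align*}
  \Psi=\sum_{i=1}^d\pa_i\Phi*(Z_i1_{B_\rho})+\Phi*\big((KV+g)1_{B_\rho}\big).
\end{align*}
Then $V-\Psi$ is subharmonic in $B_\rho$, so $V\le\Psi+C\|V-\Psi\|_{L^1(B_\rho)}$ a.e.\ in $B_{\rho'}$. We have $\Phi,\na\Phi\in L^{2d/(2d-1)}(B_4)$ and $\Phi\in L^{r/(r-1)}(B_4)$. Hence, Young's convolution inequality yields
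\begin{align*}
  \|V\|_{L^b(B_{\rho'})}\le C\big(\|V\|_{L^a(B_\rho)}+\|g\|_{L^r(B_2)}\big),
  \quad\frac1b=\frac1a-\frac{1}{2d},\quad 1\le a\le2d.
\end{align*}
Starting from $a=1$, we reach $b=\infty$ after $2d$ steps.
\end{proof}

Using $p$ as a test function in \eqref{1.p} shows that
\begin{align}\label{2.L2}
  \|\na p\|_{L^2(\Omega)}\le C\|q\|_{L^2(\Omega)}\le C
\end{align}
for any measurable $c:\Omega\to[0,1]$. Moreover, definition \eqref{1.G} implies that
\begin{align}\label{2.comp}
  C^{-1}(1+|u|^\kappa)\le\Lambda\le C(1+z^2),\quad |Gu|\le C\Lambda.
\end{align}

\begin{lemma}[Interpolation]\label{lem.int}
Let \eqref{2.L2} hold and let $z\in H^1(\Omega)$. Then, for all $k,\eps>0$,
\begin{align}\label{2.int}
  \int_{\{z>k\}}z^2dx\le Ck^{-2/\kappa}\|z\|_{H^1(\Omega)}^2,\quad
  \int_\Omega\Lambda\,dx\le\eps\int_\Omega|\na z|^2dx+C(\eps).
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{2.L2} gives $|\{z>k\}|\le Ck^{-4/\kappa}$. The first inequality follows from H\"older's inequality and the embedding $H^1(\Omega)\hookrightarrow L^4(\Omega)$. Consequently,
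\begin{align*}
  \|z\|_{L^2(\Omega)}^2\le k^2|\Omega|
  +Ck^{-2/\kappa}\big(\|z\|_{L^2(\Omega)}^2+\|\na z\|_{L^2(\Omega)}^2\big).
\end{align*}
Choosing $k$ large and using \eqref{2.comp} proves the second inequality.
\end{proof}

\begin{lemma}[Discrete Aubin--Lions lemma {\cite[Theorem 1]{DrJu12}}]\label{lem.aubin}
Let $X$, $B$, $Y$ be Banach spaces such that $X\hookrightarrow B$ is compact and $B\hookrightarrow Y$ is continuous. Let the functions $v_\tau$ be piecewise constant in time on uniform grids of step size $\tau\to0$. If
\begin{align*}
  \|v_\tau\|_{L^2(0,T;X)}+\tau^{-1}\|v_\tau-v_\tau(\cdot-\tau)\|_{L^1(\tau,T;Y)}
\end{align*}
is bounded, then $(v_\tau)$ is relatively compact in $L^2(0,T;B)$.
\end{lemma}

\section{The Fokker--Planck inequality}\label{sec.FP}

In this section, time is fixed. Let $c\in W^{1,\infty}(\Omega;[0,1])$ and let $p$ solve \eqref{1.p}. We use only the $W^{1,\infty}(\Omega)$ bounds of $q$ and $q^+$, and not the relation between these functions. With $\ell=\log\mu(c)$, the pressure satisfies
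\begin{align}\label{3.p}
  \Delta p=\na\ell\cdot\na p-m,\quad m:=\mu(c)q,
\end{align}
and $p\in W^{2,r}(\Omega)$ for all $r<\infty$ by elliptic regularity. We introduce
\begin{align*}
  \theta=\frac{d_t}{d_l-d_t},\quad s=|\na p|,\quad\nu=\frac{\na p}{s},\quad
  N=\theta I+\nu\otimes\nu,\quad W=e^{\kappa\theta\ell}s^\kappa,
\end{align*}
where $WN:=0$ on $\{s=0\}$. Since $\sigma=\kappa(1+\theta)$ and $\sigma(d_l-d_t)=\kappa d_l$, we have
\begin{align}\label{3.alg}
  W=G|u|^\kappa,\quad\Lambda=d_mG+d_lW,\quad
  \sigma GD(u)=\sigma d_mGI+\kappa d_lWN.
\end{align}

\subsection{The pressure equation}

\begin{lemma}[Weighted Bochner inequality]\label{lem.bochner}
There exists $\gamma_1>0$ such that for every $\eta>0$, in the sense of distributions,
\begin{align}\label{3.bochner}
  \frac1\kappa\Delta W-\diver(WN\na\ell)
  \ge\gamma_1|\na z|^2-\frac{9\sigma}{10}WN\na\ell\cdot\na\ell
  -\eta|\na\ell|^2-C(\eta)(1+W).
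\end{align}
\end{lemma}

\begin{proof}
{\em Step 1: Regularization.} To avoid the zeros of $\na p$, we add one variable and set $P=p+\eps x_{d+1}$ with $0<\eps<1$. Until the last step, the quantities $s$, $\nu$, $N$, $W$, $z$ are formed with $\na P=(\na p,\eps)\in\R^{d+1}$ in place of $\na p$. In particular, $s\ge\eps$. They do not depend on $x_{d+1}$, and neither does $\ell$.

We decompose the Hessian $H$ of $P$ and the gradient of $\ell$ by means of the projection $\Pi=I-\nu\otimes\nu$:
\begin{align*}
  & n=H\nu\cdot\nu,\quad\xi=\Pi H\nu,\quad S=\Pi H\Pi,\quad\omega=\operatorname{tr}S, \\
  & \ell_\nu=\nu\cdot\na\ell,\quad\na'\ell=\Pi\na\ell,\quad y=s\ell_\nu.
\end{align*}
Then
\begin{align}\label{3.dec}
  \na s=n\nu+\xi,\quad\diver\nu=\frac{\omega}{s},\quad
  |H|^2=n^2+2|\xi|^2+|S|^2,\quad n+\omega=\Delta p=y-m.
\end{align}
The rank of $S$ is at most $d\le3$, and therefore $\omega^2\le3|S|^2$.

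{\em Step 2: An identity.} Consider the vector field
\begin{align*}
  X=s^{\kappa-2}\big(H\na P-(\Delta p)\na P\big)=s^{\kappa-1}(\xi-\omega\nu).
\end{align*}
It follows from $\diver(H\na P-(\Delta p)\na P)=|H|^2-(\Delta p)^2$ and \eqref{3.dec} that
\begin{align*}
  \diver X=s^{\kappa-2}\big(|S|^2-\omega^2+\kappa|\xi|^2-\kappa n\omega\big).
\end{align*}
This identity is classical for smooth $p$. As $s\ge\eps$, it extends by approximation to $p\in W^{2,r}(\Omega)$ with $r>3$.

Set $E=e^{\kappa\theta\ell}$. We use $s^{\kappa-2}H\na P=\kappa^{-1}\na s^\kappa$ and $\Delta p=s\ell_\nu-m$ to write
\begin{align*}
  EX=\frac1\kappa\na W-WN\na\ell+mEs^{\kappa-1}\nu.
\end{align*}
Furthermore,
\begin{align*}
  \diver(EX)&=E\diver X+\kappa\theta Es^{\kappa-2}(s\na'\ell\cdot\xi-\omega y), \\
  \diver(mEs^{\kappa-1}\nu)&=s^{\kappa-1}\nu\cdot\na(mE)
  +mEs^{\kappa-2}\big((\kappa-1)n+\omega\big).
\end{align*}
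We subtract these equations and insert $n=y-m-\omega$. Since
\begin{align*}
  -\omega^2-\kappa n\omega-m\big((\kappa-1)n+\omega\big)
  =(\kappa-1)(\omega+m)^2-\kappa\omega y-(\kappa-1)my,
\end{align*}
we obtain
\begin{align}\label{3.id}
  \frac1\kappa\Delta W-\diver(WN\na\ell)=Es^{\kappa-2}Q+R,
\end{align}
where
\begin{align*}
  Q&=|S|^2+\kappa|\xi|^2+(\kappa-1)(\omega+m)^2 \\
  &\phantom{xx}-(1+\theta)y\big(\omega+(\kappa-1)(\omega+m)\big)
  +\kappa\theta s\na'\ell\cdot\xi, \\
  R&=\theta(\kappa-1)mEs^{\kappa-1}\ell_\nu-s^{\kappa-1}\nu\cdot\na(mE).
\end{align*}

{\em Step 3: Estimates.} We apply Young's inequality in the form
\begin{align*}
  (1+\theta)|yv|\le\frac{5}{16}v^2+\frac45(1+\theta)^2y^2
\end{align*}
with $v=\omega$ and $v=\omega+m$. In addition,
\begin{align*}
  \kappa\theta s|\na'\ell||\xi|\le\frac\kappa2|\xi|^2+\frac{\sigma\theta}{2}s^2|\na'\ell|^2.
\end{align*}
Taking into account $\omega^2\le3|S|^2$ and $N\na\ell\cdot\na\ell=\theta|\na'\ell|^2+(1+\theta)\ell_\nu^2$, this gives
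\begin{align}\label{3.Q}
  Q\ge\frac{1}{16}\big(|S|^2+|\xi|^2\big)-\frac{4\sigma}{5}s^2N\na\ell\cdot\na\ell.
\end{align}
On $\{s>1\}$, it holds that $|\na z|^2=(\kappa^2/4)s^{\kappa-2}(n^2+|\xi|^2)$ and $n^2\le3(y^2+m^2+3|S|^2)$, while $\na z=0$ a.e.\ elsewhere. Thus, for sufficiently small $\gamma_1>0$,
\begin{align}\label{3.z}
  \gamma_1|\na z|^2\le\frac{1}{16}Es^{\kappa-2}\big(|S|^2+|\xi|^2\big)
  +\frac{\sigma}{20}W\ell_\nu^2+CW.
\end{align}
The remainder satisfies $|R|\le Cs^{\kappa-1}(1+|\ell_\nu|)$. We distinguish the cases $s\le1$ and $s>1$ and use Young's inequality again:
\begin{align}\label{3.R}
  |R|\le\eta|\na\ell|^2+\frac{\sigma}{20}W\ell_\nu^2+C(\eta)(1+W).
\end{align}
Since $\ell_\nu^2\le N\na\ell\cdot\na\ell$, estimates \eqref{3.Q}--\eqref{3.R} and identity \eqref{3.id} show \eqref{3.bochner} for the regularized quantities, with constants independent of $\eps$.

{\em Step 4: Limit $\eps\to0$.} The functions $W$ and $z$, as well as the upper left $d\times d$ block of $WN$, converge uniformly to their counterparts for $\eps=0$. The term $|\na z|^2$, tested with a nonnegative function, is weakly lower semicontinuous. This proves \eqref{3.bochner}.
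\end{proof}

\subsection{The concentration equation}

We regard $G=e^{\sigma\log\mu}$ also as a function on $[0,1]$. By Assumption (A3),
\begin{align}\label{3.conv}
  G''\ge\sigma^2\big((\log\mu)'\big)^2G\ge0.
\end{align}

\begin{proposition}[Fokker--Planck inequality]\label{prop.FP}
There exist constants $\gamma,C_0>0$ with the following property. If $c\in W^{1,\infty}(\Omega;[0,1])$ and $f\in H^{-1}(\Omega)$ satisfy \eqref{1.p} and
\begin{align}\label{3.c}
  f-\diver(D(u)\na c)+u\cdot\na c=q^+(\widehat c-c),
\end{align}
then, in the sense of distributions,
\begin{align}\label{3.FP}
  G'(c)f-\Delta\Lambda+\diver(Gu)+\gamma\mathcal{D}\le C_0\Lambda.
\end{align}
\end{proposition}

\begin{proof}
We multiply \eqref{3.c} by the Lipschitz function $G'(c)$:
\begin{align*}
  G'(c)f-\diver(D(u)\na G)+G''(c)D(u)\na c\cdot\na c+\diver(Gu)
  =Gq+G'(c)q^+(\widehat c-c).
\end{align*}
The right-hand side is bounded. We deduce from $\na G=\sigma G\na\ell$, \eqref{3.alg}, and \eqref{3.conv} that
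\begin{align*}
  D(u)\na G&=d_m\na G+\kappa d_lWN\na\ell, \\
  G''(c)D(u)\na c\cdot\na c&\ge\sigma^2d_mG|\na\ell|^2
  +\sigma\kappa d_lWN\na\ell\cdot\na\ell.
\end{align*}
Now we estimate $\diver(WN\na\ell)$ from above by Lemma \ref{lem.bochner}. The terms $d_m\Delta G$ and $d_l\Delta W$ add up to $\Delta\Lambda$, and we find that
\begin{align*}
  G'(c)f&-\Delta\Lambda+\diver(Gu)+\kappa d_l\gamma_1|\na z|^2
  +\frac{\sigma\kappa d_l}{10}WN\na\ell\cdot\na\ell \\
  &+\big(\sigma^2d_mG-\kappa d_l\eta\big)|\na\ell|^2\le C(\eta)(1+W).
\end{align*}
We fix $\eta=\sigma^2d_m(\min_{[0,1]}G)/(2\kappa d_l)$. By \eqref{3.alg}, the last three terms on the left-hand side are bounded from below by $\gamma\mathcal{D}$ for some $\gamma>0$. Finally, $1+W\le C\Lambda$.
\end{proof}

\section{The stationary and time-discrete problems}\label{sec.stat}

We prove Theorem \ref{thm.stat}.

{\em Step 1: A priori estimate.} Let $c\in W^{1,\infty}(\Omega;[0,1])$ solve \eqref{1.p}, \eqref{1.step}. Since $G$ is convex, we have $G(c)-G(c_*)\le G'(c)(c-c_*)$. Proposition \ref{prop.FP} with $f=(c-c_*)/\tau$ shows that
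\begin{align}\label{4.FP}
  \frac{G(c)-G(c_*)}{\tau}-\Delta\Lambda+\diver(Gu)+\gamma\mathcal{D}\le C_0\Lambda.
\end{align}
The first term is bounded in absolute value by $C/\tau$. We integrate over $\Omega$ and apply the second inequality in \eqref{2.int} with a small $\eps$. This yields $\int_\Omega(\mathcal{D}+\Lambda)dx\le C(1+\tau^{-1})$.

By \eqref{2.comp}, Lemma \ref{lem.mp} applies, after rescaling, to $V=\Lambda$ on balls of radius $2r_0$. We conclude that $\|\Lambda\|_{L^\infty(\Omega)}\le C(1+\tau^{-1})$, which is \eqref{1.stat}. The same constant works if $q$ is replaced by $\lambda q$ in \eqref{1.p}, where $\lambda\in[0,1]$.

{\em Step 2: Fixed-point operator.} Let $\widetilde c\in C^{0,1/2}(\Omega)$ and $\lambda\in[0,1]$. We solve \eqref{1.p} with the source $\lambda q$ and the viscosity $\mu(\min\{1,\widetilde c_+\})$. Schauder estimates give $u\in C^{0,1/2}(\Omega)$. The map $D$ is locally Lipschitz continuous, since $\kappa\ge1$, and hence $D(u)\in C^{0,1/2}(\Omega)$.

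For this $u$, equation \eqref{1.step} is linear and uniformly elliptic. Its zeroth-order coefficient $q^++\tau^{-1}$ is nonnegative and does not vanish identically. By the strong maximum principle and the Fredholm alternative, there is a unique solution $c$, and $0\le c\le1$. Moreover, $c$ is bounded in $C^{1,1/2}(\Omega)$ in terms of $\tau$ and $\|\widetilde c\|_{C^{0,1/2}(\Omega)}$; see \cite[Chapter 8]{GiTr01} for these facts.

Thus, $F(\widetilde c,\lambda)=c$ defines a compact map $C^{0,1/2}(\Omega)\times[0,1]\to C^{0,1/2}(\Omega)$. It is continuous, because the linear problems are uniquely solvable. The map $F(\cdot,0)$ is constant, since $u=0$ for $\lambda=0$.

{\em Step 3: End of the proof.} Any fixed point of $F(\cdot,\lambda)$ is Lipschitz continuous, so Step 1 bounds $u$ uniformly in $\lambda$. The coefficients in \eqref{1.step} are then uniformly bounded and $D(u)\ge d_mI$. De Giorgi's theorem bounds $c$ in $C^{0,\alpha}(\Omega)$ for some $\alpha>0$. Schauder estimates then bound $u$ in $C^{0,\alpha}(\Omega)$ and $c$ in $C^{1,\alpha}(\Omega)$, again uniformly in $\lambda$. The Leray--Schauder theorem provides a fixed point for $\lambda=1$.

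For this solution, \eqref{3.p} implies that $p\in C^{2,1/2}(\Omega)$. Therefore, $D(u)$ is Lipschitz continuous and $c\in W^{2,r}(\Omega)$ for all $r<\infty$. Using \eqref{3.p} once more, we obtain $p\in W^{3,r}(\Omega)$. \qed

\section{Existence of a suitable weak solution}\label{sec.ex}

We turn to Theorem \ref{thm.ex}. A strong solution satisfies $\pa_tc\in L^2_{\rm loc}(0,T;H^{-1}(\Omega))$, so the chain rule $G'(c)\pa_tc=\pa_tG$ holds. Proposition \ref{prop.FP}, applied for a.e.\ $t$ with $f=\pa_tc$, shows that the solution is suitable. It remains to construct a global suitable weak solution.

\subsection{Uniform estimates}

Let $0<\tau\le1$ and $c^0=c_I$. For $k\ge1$, let $(c^k,p^k)$ be a solution from Theorem \ref{thm.stat} with $c_*=c^{k-1}$. We denote by $c_\tau$, $p_\tau$, $u_\tau$, etc.\ the piecewise constant interpolants in time. Fix $T>0$ and set $\Omega_T=\Omega\times(0,T)$.

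We use $c^k$ as a test function in \eqref{1.step} and observe that
\begin{align*}
  \int_\Omega c^ku^k\cdot\na c^kdx=-\frac12\int_\Omega q(c^k)^2dx
\end{align*}
is bounded. Summation over $k$ gives
\begin{align}\label{5.c}
  \int_{\Omega_T}D(u_\tau)\na c_\tau\cdot\na c_\tau\,dxdt\le C(1+T).
\end{align}
Next, we integrate \eqref{4.FP} over $\Omega$ and sum over $k$. The first term telescopes, and Lemma \ref{lem.int} leads to
\begin{align}\label{5.D}
  \int_{\Omega_T}(\mathcal{D}_\tau+\Lambda_\tau)dxdt\le C(1+T).
\end{align}
In particular, $(z_\tau)$ is bounded in $L^2(0,T;H^1(\Omega))$. By the first inequality in \eqref{2.int}, the family $(z_\tau^2)$ is equi-integrable in $\Omega_T$, and by \eqref{2.comp}, so are $(\Lambda_\tau)$ and $(|u_\tau|^\kappa)$.

Estimates \eqref{2.L2}, \eqref{5.c}, and \eqref{5.D} show that $D(u_\tau)\na c_\tau$ and $u_\tau\cdot\na c_\tau$ are bounded in $L^1(\Omega_T)$. Hence, the discrete time derivative of $c_\tau$ is bounded in $L^1(\tau,T;H^{-3}(\Omega))$.

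\subsection{Limit $\tau\to0$}

By Lemma \ref{lem.aubin} and a diagonal argument, there is a subsequence such that for all $T>0$,
\begin{align*}
  c_\tau\to c\quad\mbox{in }L^2(\Omega_T)\mbox{ and a.e.},\quad
  \na c_\tau\rightharpoonup\na c\quad\mbox{weakly in }L^2(\Omega_T).
\end{align*}
Let $p$ and $u$ solve \eqref{1.p} for the limit $c$. Subtracting the two pressure equations and using dominated convergence, we find that
\begin{align*}
  \|\na(p_\tau-p)\|_{L^2(\Omega_T)}
  \le C\big\|\big(\mu(c_\tau)^{-1}-\mu(c)^{-1}\big)\na p\big\|_{L^2(\Omega_T)}\to0.
\end{align*}
Thus, for a further subsequence, $u_\tau\to u$ in $L^2(\Omega_T)$ and a.e. Vitali's theorem implies that
\begin{align*}
  \Lambda_\tau\to\Lambda\quad\mbox{in }L^1(\Omega_T),\quad
  z_\tau\to z,\quad D(u_\tau)^{1/2}\to D(u)^{1/2}\quad\mbox{in }L^2(\Omega_T).
\end{align*}

The sequence $D(u_\tau)^{1/2}\na c_\tau$ is bounded in $L^2(\Omega_T)$. As the product of a strongly and a weakly convergent sequence in $L^2(\Omega_T)$, it converges to $D(u)^{1/2}\na c$ weakly in $L^1(\Omega_T)$, and hence weakly in $L^2(\Omega_T)$. It follows that
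\begin{align*}
  D(u_\tau)\na c_\tau\rightharpoonup D(u)\na c,\quad
  u_\tau\cdot\na c_\tau\rightharpoonup u\cdot\na c\quad\mbox{weakly in }L^1(\Omega_T).
\end{align*}
After a summation by parts in time, we can pass to the limit in the scheme, and $(c,p)$ is a weak solution with initial datum $c_I$.

In the same way, $D(u_\tau)^{1/2}\na\log\mu(c_\tau)\rightharpoonup D(u)^{1/2}\na\log\mu(c)$ weakly in $L^2(\Omega_T)$. We also have $\na z_\tau\rightharpoonup\na z$ weakly in $L^2(\Omega_T)$. Therefore, the dissipation term in \eqref{4.FP} is lower semicontinuous for nonnegative test functions. All the other terms converge in the sense of distributions. This proves \eqref{1.FP} and finishes the proof of Theorem \ref{thm.ex}. \qed

\section{Pointwise bounds for the velocity}\label{sec.bd}

Let $(c,p)$ be a suitable weak solution. For $0\le\chi\in C_c^\infty(0,T)$, we introduce
\begin{align*}
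  V=\int_0^T\chi\Lambda\,dt,\quad Z=\int_0^T\chi Gu\,dt,\quad
  \mathcal{E}=\int_0^T\chi\mathcal{D}\,dt,\quad h=\int_0^T\chi'G\,dt.
\end{align*}
Inequality \eqref{1.FP} and estimate \eqref{2.comp} become
\begin{align}\label{6.V}
  -\Delta V+\diver Z+\gamma\mathcal{E}\le C_0V+h,\quad |Z|\le CV\quad\mbox{in }\Omega.
\end{align}
We integrate over $\Omega$ and use Lemma \ref{lem.int}:
\begin{align}\label{6.L1}
  \int_\Omega(V+\mathcal{E})dx\le C\int_0^T\chi\,dt+C\int_\Omega h_+dx.
\end{align}

\subsection{Proof of Theorem \ref{thm.bd}}

We choose $\chi$ with support in $J$ such that it first increases from zero to one and then decreases to zero. Then $h\le\max_{[0,1]}G$, whatever the length of $J$. Lemma \ref{lem.mp}, applied to $y\mapsto V(x_0+ry)$, gives
\begin{align}\label{6.sup}
  \|V\|_{L^\infty(B_{3r/2}(x_0))}\le Cr^{-d}\int_{B_{2r}(x_0)}Vdx+Cr^2.
\end{align}

To estimate the dissipation, let $\zeta$ be a standard cutoff function with $\zeta=1$ in $B_r(x_0)$ and support in $B_{3r/2}(x_0)$. We use the test function $\phi=\zeta\Gamma_r^\eps(\cdot-x_0)\ge0$ in \eqref{6.V}, where $\Gamma_r^\eps$ is a mollification of $\Gamma_r$ with $\eps<r/4$. Since $\Gamma_r^\eps$ is superharmonic,
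\begin{align*}
  \Delta\phi\le Cr^{-d},\quad\int_\Omega|\na\phi|dx\le Cr,\quad\int_\Omega\phi\,dx\le Cr^2,
\end{align*}
and consequently,
\begin{align*}
  \gamma\int_\Omega\mathcal{E}\phi\,dx\le C\|V\|_{L^\infty(B_{3r/2}(x_0))}+Cr^2.
\end{align*}
We insert \eqref{6.sup} and pass to the limits $\eps\to0$ and $\chi\to1_J$ by Fatou's lemma. This proves \eqref{1.loc}. Estimate \eqref{6.L1} shows that $\int_J\int_\Omega\Lambda\,dxdt\le C(1+|J|)$, so \eqref{1.loc} with $r=r_0$ yields \eqref{1.glob}.

Finally, let $\kappa\le2$ and $|J|\le1$. By De Giorgi's theorem, $p(t)$ is bounded in $C^{0,\alpha}(\Omega)$ uniformly in $t$ for some $\alpha\in(0,1)$. Caccioppoli's inequality then implies that $\int_{B_{2r}(x_0)}|\na p|^2dx\le Cr^{d-2+2\alpha}$. By H\"older's inequality, the right-hand side of \eqref{1.loc} is at most $C|J|r^{-\kappa(1-\alpha)}+Cr^2$. The choice $r=r_0|J|^{1/(2+\kappa(1-\alpha))}$ gives the claim with $\beta=2/(2+\kappa(1-\alpha))$. \qed

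\subsection{Proof of Theorem \ref{thm.crit}}

For a.e.\ $x$, the function $t\mapsto\mu(c(x,t))+\int_0^tg(x,t')dt'$ agrees a.e.\ with a nondecreasing function. The map $\mu\mapsto\mu^\sigma$ is increasing and Lipschitz continuous on the range of the viscosity. Hence, $\pa_tG\ge-Cg$ and $h\le C\int_0^T\chi g\,dt$.

Let $\int_0^T\chi\,dt=1$. We infer from \eqref{6.V}, \eqref{6.L1}, and Lemma \ref{lem.mp} that
\begin{align*}
  \|V\|_{L^\infty(\Omega)}\le C(r)\big(1+\|g\|_{L^\infty(0,T;L^r(\Omega))}\big).
\end{align*}
The bound does not depend on $\chi$, so it holds for $\Lambda$ a.e.\ in $\Omega\times(0,T)$.

Equation \eqref{1.c} is now uniformly parabolic with bounded coefficients. By the De Giorgi--Nash theorem, $c$ is H\"older continuous on compact subintervals of $(0,T)$. Schauder estimates for \eqref{1.p} show the same for $u$ and hence for $D(u)$. The gradient estimate for divergence-form equations with H\"older continuous coefficients \cite[Chapter IV]{Lie96} then bounds $\na c$ on such subintervals. Thus, the solution is strong. \qed

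\begin{remark}[What remains open]\rm
We have not proved that $u$ is bounded for the transient problem without the hypothesis of Theorem \ref{thm.crit}. If \eqref{1.loc} is divided by $|J|$, the last term becomes $Cr^2/|J|$, so the estimate does not exclude large velocities that last only for a short time. The same loss appears as the factor $\tau^{-1}$ in \eqref{1.stat}. We also do not know whether every weak solution is suitable. Finally, the argument needs $d_l>d_t$, since $\sigma\to\infty$ in the isotropic limit, and we have not treated gravity or heterogeneous media.
\end{remark}

\end{document}
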